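\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\RBS}{\operatorname{RBS}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title{Homotopy stability for reductive Borel--Serre categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clausen and {\O}rsnes Jansen proposed $|\RBS(M)|$ as a model for unstable algebraic K-theory, and showed that these spaces recover $K(A)$ after group completion. We estimate how quickly they converge. Let $A$ be a commutative noetherian ring of dimension $\delta$ with connected spectrum, and let $M$ be projective of rank $n$. The map from $|\RBS(M)|$ to its component of $K(A)$ is $(n-\delta)$-connected if $\delta\leq 1$, which is optimal, and $(\lfloor n/\delta\rfloor-1)$-connected if $\delta\geq 1$. No hypothesis on units or on freeness is needed. In contrast, we construct a ring of stable rank one for which stability fails altogether.
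\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Unstable and stable K-theory}

To a finitely generated projective module $M$ over a ring $A$, Clausen and {\O}rsnes Jansen \cite{CJ} attach a category $\RBS(M)$ of flags in $M$, together with maps
\[
BGL(M)\longrightarrow|\RBS(M)|\longrightarrow K(A).
\]
Their main theorems measure the failure of these maps to be equivalences. Under a mild chain condition on $M$, they compute $\pi_1|\RBS(M)|$, and they identify $|\RBS(M)|$ with $BGL(M)^+$ if $A$ has many units and all summands of $M$ are free. They describe $|\RBS(M)|$ completely over finite fields. Finally, they prove that $K(A)$ is the group completion of $\coprod_M|\RBS(M)|$.

This last theorem applies to all rings, but it does not say how much of $K(A)$ is seen by any one module. Our main result does. Write $K(A)_{[M]}$ for the component of $M$, write $\sr(A)$ for the stable rank of $A$, and put
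\[
c_\delta(n)=\begin{cases} n-\delta&\text{if }\delta=0,1,\\ \lfloor n/\delta\rfloor-1&\text{if }\delta\geq 1.\end{cases}
\]

\begin{theorem}\label{main}
Let $\delta\geq 0$ be an integer and $A$ a nonzero ring. Assume one of the following:
\begin{enumerate}
\item $A$ is commutative with connected spectrum, and its maximal spectrum is noetherian of dimension at most $\delta$;
\item all finitely generated projective $A$-modules are free, and $\sr(A)\leq\delta+1$;
\item $A$ is a Euclidean domain and $\delta=0$.
\end{enumerate}
Then for every finitely generated projective module $M$ of rank $n$, the maps
\[
|\RBS(M)|\rightarrow|\RBS(A\oplus M)|\quad\text{and}\quad |\RBS(M)|\rightarrow K(A)_{[M]}
\]
are $c_\delta(n)$-connected.
\end{theorem}

For example, let $i\geq 1$. The map $\pi_i|\RBS(M)|\rightarrow K_i(A)$ is an isomorphism for $n\geq i+1$ if $A$ is any local ring, or $\Z$. It is an isomorphism for $n\geq i+2$ if $A$ is any one-dimensional noetherian domain, such as a Dedekind domain or an order in a number field. Together with homological stability for $GL_n(A)$, the theorem also shows that $BGL_n(A)\rightarrow|\RBS(A^n)|$ is a homology isomorphism in a range which grows with $n$, whether or not $A$ has many units.

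For $\delta\leq 1$ the range is best possible in every rank.

\begin{theorem}\label{sharp}
For all $n\geq\delta\geq 0$ there are a commutative noetherian domain $A$ of dimension $\delta$ and a projective module $M$ of rank $n$ such that $|\RBS(M)|\rightarrow K(A)_{[M]}$ is not $(n-\delta+1)$-connected.
\end{theorem}

Suslin \cite{Su} proved stability for Volodin's unstable K-theory of an arbitrary ring, in a range depending only on the stable rank. The analogous statement here would be that $|\RBS(A^n)|\rightarrow K(A)_{[A^n]}$ is always $(n-\sr(A)+1)$-connected. Theorem \ref{main} proves this when $\sr(A)\leq 2$ and projective modules are free. In general it is false, and so is every weaker estimate in terms of $\sr(A)$ which tends to infinity with $n$.

\begin{theorem}\label{counter}
There is a ring $A$ of stable rank one such that
\[
H_3(|\RBS(A^n)|;\Z)\rightarrow H_3(K(A);\Z)
\]
fails to be injective for every $n\geq 8$. For any one such $n$, injectivity already fails for a semilocal ring which is a finite algebra over a principal ideal domain.
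\end{theorem}

These rings are noncommutative. One question is left open: for commutative rings of dimension $\delta\geq 2$, we do not know whether $c_\delta(n)$ can be raised to the bound $n-\delta$ allowed by Theorem \ref{sharp}.

\subsection{The method}

The usual proof of stability for $GL(M)$ uses its action on the complex of unimodular sequences in $M$. That complex does not descend to $\RBS(M)$. What does descend is the complex of unimodular sequences in the \emph{first step} of a flag. Its terms have exactly the homology of smaller $\RBS$ categories. The affine groups which force one to assume many units in \cite{NS} do not appear.

The difficulty is that the first step may be small, and then its complex has little connectivity. The main new point, Proposition \ref{key}, is that this loss is compensated: a coefficient system supported on flags with a small first step has no homology in low degrees. Once this is known, a variant of an argument of Nesterenko and Suslin gives homological stability with arbitrary local coefficients, and stability for $K_1$ upgrades it to homotopy stability.

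\subsection{Comparison with previous results}

The closest work is that of {\O}rsnes Jansen \cite{J}. She shows that $\coprod_M|\RBS(M)|$ is an $E_\infty$-space and identifies the colimit of the $|\RBS(A^n)|$. She also proves, among other results, that $H_d(\RBS(A^{n-1}))\rightarrow H_d(\RBS(A^n))$ is an isomorphism
\begin{itemize}
\item for $2d<n-1$ if $A$ is a principal ideal domain;
\item for $3d<2n-1$ if $A$ is commutative and local, and for $d<n-1$ after inverting $2$;
\item for $d<n-1$ if $A$ is Euclidean.
\end{itemize}
Theorem \ref{main} gives the integral ranges $d<n-2$, $d<n-1$ and $d<n-1$ respectively, and gives them for homotopy groups as well.

Randal-Williams \cite{RW2} proves homological stability of slope $\frac12$ for $|\RBS(M)|$ over Dedekind domains. He announces slope $1$ for class number one, and raises the question of slope $1$ for all Dedekind domains. Theorem \ref{main} answers this question affirmatively. We know of no earlier stability theorem for $\RBS(M)$ covering all noetherian domains of finite dimension.

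If $A$ has many units and its projective modules are free, the connectivity $n-\sr(A)+1$ already follows from the plus construction theorem of \cite{CJ} and Schlichting's theorem \cite{Sch}. Without such hypotheses the groups $GL_n(A)$ behave differently. Slope $1$ is known for many rings after inverting $2$ \cite{BMS}, but over a Dedekind domain with quotient $\F_2$ the slope for mod $2$ homology is at most $\frac23$ \cite{W}.

\subsection{Conventions and notation}

A \emph{module} is a finitely generated projective right module, except when we speak of modules over a group. A sequence $(v_1,\dots,v_k)$ in $N$ is \emph{unimodular} if it defines a split injection $A^k\rightarrow N$. A map is $c$-connected if it is bijective on $\pi_i$ for $i<c$ and surjective for $i=c$. A space is $(-1)$-connected if it is nonempty, and lower connectivity conditions are vacuous. A local system on a category is a functor to abelian groups which inverts all morphisms. Large categories are tacitly replaced by equivalent small ones.

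\section{Unimodular sequences}

In this section we isolate the one property of the ring that will be used, and verify it in the cases of Theorem \ref{main}.

A \emph{rank function} on $A$ is a function $r$ from isomorphism classes of modules to $\mathbb N$ which is additive, has $r(A)=1$, and vanishes only on the zero module. For a module $Q$ and a map of sets $f\colon S\rightarrow Q$, let $X(S\rightarrow Q)$ be the simplicial complex whose simplices are the finite nonempty subsets $\{s_1,\dots,s_k\}\subset S$ with $(fs_1,\dots,fs_k)$ unimodular. For a summand $V\subset N$, put $X(N,V)=X(N\rightarrow N/V)$.

\begin{definition}
The ring $A$ has \emph{defect at most $\delta$} if it has a rank function $r$ such that $X(N,V)$ is $(r(N/V)-\delta-2)$-connected for every module $N$ and summand $V\subset N$.
\end{definition}

\begin{proposition}\label{defect}
The rings in Theorem \ref{main} have defect at most $\delta$, for the usual rank.
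\end{proposition}

In case (3), $X(N,V)$ is the link of a basis of $V$ in the complex of partial bases of $N$. The latter is Cohen--Macaulay of dimension $r(N)-1$ by Maazen's theorem \cite{Ma} (see also \cite[\S1.1]{BMS}), which gives the claim. In cases (1) and (2), the following condition holds.
\begin{quote}
$(B_\delta)$ If $r(P)>\delta$ and $(p,b)\in P\oplus A$ is unimodular, then $p+qb$ is unimodular in $P$ for some $q\in P$.
\end{quote}
In case (1) this is a theorem of Bass, \cite[IV, Theorem 3.1]{B} or \cite[Theorem A]{EE}. In case (2) it is the stable range condition. Taking $(p,b)=(0,1)$ shows that every module of rank greater than $\delta$ has a unimodular element.

We now assume $(B_\delta)$ and adapt van der Kallen's acyclicity argument \cite[\S2]{K}. The adaptation is needed to obtain the stated range for modules which are not free.

Call a subset $Y\subset Q$ \emph{$a$-wide} if there are a summand $P\subset Q$ with $r(P)\geq a-1$, two cosets $E_0,E_1$ of $P$ contained in $Y$, and a linear form $\lambda\colon Q\rightarrow A$ which equals $0$ on $E_0$ and $1$ on $E_1$.

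\begin{lemma}\label{wide}
\begin{enumerate}
\item If $a\geq\delta+1$, a coset of a summand of rank at least $a$ is $a$-wide.
\item If $a\geq\delta+2$, $Y\subset Q$ is $a$-wide and $v\in Q$ is unimodular, then the image of $Y$ in $Q/vA$ is $(a-1)$-wide.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the summand contains a unimodular element, so some linear form $\lambda$ on $Q$ is surjective on it. Intersect the coset with $\lambda^{-1}(0)$ and $\lambda^{-1}(1)$.

For (2), let $P,E_0,E_1,\lambda$ witness the width of $Y$. Write $Q=P\oplus P'$ and $v=(p,p')$. Choose a linear form $\alpha$ with $\alpha(v)=1$. Then $(p,\alpha(p'))\in P\oplus A$ is unimodular, so by $(B_\delta)$ there are $q\in P$ and $\beta\colon P\rightarrow A$ with $\beta(p+q\alpha(p'))=1$. The linear form
\[
\mu(y,y')=\beta(y+q\alpha(y'))
\]
on $P\oplus P'$ has $\mu(v)=1$ and is surjective on $P$. Hence $\ker\mu\cong Q/vA$, and the sets $E_i\cap\ker\mu$ are cosets of the summand $P\cap\ker\mu$, which has rank $r(P)-1$. These cosets and the restriction of $\lambda$ witness the claim.
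\end{proof}

\begin{lemma}\label{connected}
If $a\geq\delta+1$ and the image of $f\colon S\rightarrow Q$ is $a$-wide, then $X(S\rightarrow Q)$ is $(a-\delta-2)$-connected.
\end{lemma}
\begin{proof}
We use a standard link argument. Let $X'\subset X$ be a full subcomplex. Suppose that, for every simplex $\tau$ with $k\geq 1$ vertices, none of them in $X'$, the complex $X'_\tau=X'\cap\operatorname{Lk}(\tau)$ is $(c-k)$-connected. Then $X'\rightarrow X$ is $c$-connected. Indeed, filtering by the number of vertices outside $X'$ builds $X$ from $X'$ by attaching the contractible complexes $\tau*X'_\tau$ along the $(c-1)$-connected complexes $\partial\tau*X'_\tau$.

Now induct on $a$, and put $c=a-\delta-2$. Let $P,E_0,E_1,\lambda$ witness the width, and let $S_i=f^{-1}(E_i)$. Every element of $S_1$ is a vertex, which settles the case $a=\delta+1$. For larger $a$, consider the full subcomplexes
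\[
X(S_0\rightarrow Q)\subset X(S_0\cup S_1\rightarrow Q)\subset X(S\rightarrow Q).
\]
We check the link condition for both inclusions. Let $\tau$ have $k$ vertices, and let $Q_\tau$ be the span of $f(\tau)$. The condition is vacuous unless $a-k\geq\delta+1$, so assume this.

For the second inclusion the relevant link is $X(S_0\cup S_1\rightarrow Q/Q_\tau)$. The image of this map is $(a-k)$-wide, by $k$ applications of Lemma \ref{wide}(2).

For the first inclusion we have $\tau\subset S_1$, and the link is $X(S_0\rightarrow Q/Q_\tau)$. Take $v\in f(\tau)$. As $\lambda(v)=1$, we have $\ker\lambda\cong Q/vA$, so the image of $E_0$ in $Q/vA$ is a coset of a summand of rank at least $a-1$. It is $(a-1)$-wide by Lemma \ref{wide}(1). After dividing by the other $k-1$ vectors it is $(a-k)$-wide.

In both cases the link is $(c-k)$-connected by induction. Thus $X(S_0\rightarrow Q)\rightarrow X(S\rightarrow Q)$ is $c$-connected. It is also nullhomotopic: since $Q=f(s)A\oplus\ker\lambda$ for any $s\in S_1$, its source lies in the link of $s$. So its target is $c$-connected.
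\end{proof}

\begin{proof}[Proof of Proposition \ref{defect}]
In cases (1) and (2), put $a=r(N/V)$. If $a\leq\delta$ there is nothing to prove. Otherwise $N/V$ is $a$-wide by Lemma \ref{wide}(1), and Lemma \ref{connected} applies.
\end{proof}

\section{Homology with coefficients in the first step of a flag}

In this section and the next, $A$ is any ring of defect at most $\delta$. Our goal here is homological stability with arbitrary local coefficients.

\subsection{Lists of modules}

We use the strict monoidal category of \cite[\S7.2]{CJ}, and denote it by $\R$. Its objects are finite, possibly empty, lists $x=(M_1,\dots,M_d)$ of nonzero modules. A morphism to $(N_1,\dots,N_e)$ consists of
\begin{itemize}
\item a division of $x$ into $e$ nonempty consecutive blocks, and
\item for each $j$, a splittable flag in $N_j$ together with an identification of its graded pieces, read from the bottom up, with the $j$th block.
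\end{itemize}
Composition merges flags, and the monoidal product is concatenation. Passing to associated gradeds identifies $\RBS(M)$ with the connected component of $\R$ consisting of the lists with $\bigoplus M_i\cong M$. Let $\R_n$ be the union of the components with $r(M)=n$.

Let $\I$ be the category of modules and split injections. Taking the first entry defines a functor
\[
h\colon\R\rightarrow\I,\qquad h(M_1,\dots,M_d)=M_1,\qquad h(\emptyset)=0.
\]
For a nonzero module $V$ define an endofunctor $s_V$ of $\R$ by
\[
s_V(M_1,\dots,M_d)=(V\oplus M_1,M_2,\dots,M_d),\qquad s_V(\emptyset)=(V).
\]
On morphisms it adds $V$ to every step of the first flag. Thus $hs_V=V\oplus h$. The stabilisation functor is $\sigma(M_1,\dots,M_d)=(A,M_1,\dots,M_d)$. There is an evident natural transformation $\sigma\rightarrow s_A$, so up to homotopy $\sigma$ extends the usual map $BGL(M)\rightarrow BGL(A\oplus M)$.

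Let $\R[V]$ be the category of pairs $(x,i)$ with $x\in\R$ and $i\colon V\rightarrow h(x)$ a split injection, and let $\R[V]_n$ be its part over $\R_n$. In particular $\R[0]=\R$. Define
\[
q_V\colon\R[V]\rightarrow\R,\qquad q_V(x,i)=(M_1/iV,M_2,\dots,M_d),
\]
where the first entry is omitted if it is zero. On morphisms, $q_V$ divides the first flag by $iV$.

\begin{lemma}\label{quotient}
Let $V$ be a nonzero module.
\begin{enumerate}
\item The functor $q_V$ has a left adjoint $(N_1,\dots,N_e)\mapsto((V,N_1,\dots,N_e),\operatorname{id}_V)$. In particular, the forgetful functor $\R[A]_{n+1}\rightarrow\R_{n+1}$ is identified on realisations with $\sigma\colon\R_n\rightarrow\R_{n+1}$.
\item For every module $V'$ and every $g\in GL(V)$, the functor
\[
F_g\colon\R[V']_n\rightarrow\R[V\oplus V']_{n+r(V)},\qquad (x,i)\mapsto(s_Vx,g\oplus i),
\]
induces an equivalence on realisations.
\end{enumerate}
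\end{lemma}
\begin{proof}
A morphism $((V,N_1,\dots,N_e),\operatorname{id})\rightarrow(x,i)$ is a morphism in $\R$ whose first flag begins with $iV$, identified with $V$ through $i$. Flags in $M_1$ beginning with $iV$ correspond to flags in $M_1/iV$. So such a morphism is the same as a morphism $(N_1,\dots,N_e)\rightarrow q_V(x,i)$. This proves (1), and shows that all the functors $q$ are equivalences on realisations. Part (2) follows because $q_{V\oplus V'}F_g\cong q_{V'}$.
\end{proof}

\subsection{A vanishing theorem}

A \emph{coefficient functor} is a functor $\Phi$ from $\I$ to nonnegatively graded complexes of free abelian groups. For a local system $\Lambda$ on $\R_n$, we write $H_*(\R_n;\Phi\otimes\Lambda)$ for the homology of the homotopy colimit of $x\mapsto\Phi(h(x))\otimes\Lambda(x)$. Short exact sequences of coefficient functors give long exact sequences, and objectwise quasi-isomorphisms give isomorphisms.

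We need two families of examples. First, let
\[
S_V(N)=\Z[\operatorname{Iso}(V,N)],
\]
placed in degree zero, with noninvertible morphisms acting by zero. Second, let $C^V(N)$ be the complex with
\[
C^V_k(N)=\Z[\I(V\oplus A^k,N)].
\]
Its differential is the alternating sum of the restrictions which omit one basis vector of $A^k$. We write $C=C^0$. Since $\R[V\oplus A^k]$ is a category of elements,
\begin{equation}\label{shapiro}
H_*(\R_n;C^V_k\otimes\Lambda)=H_*(\R[V\oplus A^k]_n;\Lambda),
\end{equation}
where on the left $C^V_k$ is placed in degree zero.

Put
\[
u(j)=\max(0,j-\delta),\qquad \ell(w)=\lceil w/\max(1,\delta)\rceil.
\]
For $1\leq j\leq w$ we have
\begin{equation}\label{ineq}
u(j)+\ell(w-j)\ \geq\ c_\delta(w-1)+1\ \geq\ \ell(w)-1.
\end{equation}
For $\delta=0$ the first two terms both equal $w$. For $\delta\geq 1$ the last two terms are equal, and the first inequality follows from $u(j)+1\geq\ell(j)$ and the subadditivity of $\ell$.

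\begin{lemma}\label{acyclic}
If $r(N)=r(V)+j$ with $j\geq 0$, then $H_i(C^V(N))=0$ for $i<u(j)$.
\end{lemma}
\begin{proof}
The complex is a direct sum over the split injections $V\rightarrow N$. Each summand is the augmented chain complex, shifted up by one, of the semisimplicial set of ordered simplices of $X(N,V)$. The link of a simplex with $k$ vertices in $X(N,V)$ is $X(N,V')$ with $r(V')=r(V)+k$. So $X(N,V)$ is $(j-\delta-2)$-connected and these links are $(j-\delta-2-k)$-connected. In other words, it is weakly Cohen--Macaulay of dimension $j-\delta-1$. By \cite[Proposition 2.14]{RWW}, the ordered simplices of such a complex form a $(j-\delta-2)$-connected semisimplicial set.
\end{proof}

\begin{lemma}\label{devissage}
Fix $n>0$, an integer $m$, a local system $\Lambda$ on $\R_n$ and a coefficient functor $\Phi$. Suppose that for every nonzero module $V$ with $r(V)\leq n$ and $\Phi(V)\neq 0$ there are $a,b\geq 0$ with $a+b\geq m$ such that
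\[
H_i(\Phi(V))=0\ \text{ for }i<a,\qquad H_i(\R_n;S_V\otimes\Lambda)=0\ \text{ for }i<b.
\]
Then $H_i(\R_n;\Phi\otimes\Lambda)=0$ for $i<m$.
\end{lemma}
\begin{proof}
Filter $\Phi$ by the subfunctors which agree with $\Phi$ in ranks at least $v$ and vanish in smaller ranks. Only the graded pieces with $1\leq v\leq n$ contribute. A split injection between modules of equal rank is invertible. So each graded piece is a direct sum of functors supported on a single isomorphism class $V$, and such a functor is just the complex of $\Z[GL(V)]$-modules $\Phi(V)$. Resolve this complex by free modules in degrees at least $a$. The functor is then quasi-isomorphic to a complex of direct sums of copies of $S_V$, in degrees at least $a$. Its homology therefore vanishes below degree $a+b$.
\end{proof}

The next proposition is the heart of the argument.

\begin{proposition}\label{key}
Let $V$ be a nonzero module of rank $n-w$, where $w\geq 0$. For every local system $\Lambda$ on $\R_n$,
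\[
H_i(\R_n;S_V\otimes\Lambda)=0\qquad\text{for }i<\ell(w).
\]
\end{proposition}
\begin{proof}
Fix $n$ and $\Lambda$, and induct on $w$. The case $w=0$ is empty, so let $w>0$. The functor $C^V$ vanishes in ranks less than $r(V)$ and agrees with $S_V$ in rank $r(V)$. Hence there is an exact sequence
\[
0\rightarrow D\rightarrow C^V\xrightarrow{\ \pi\ }S_V\rightarrow 0,
\]
where $D$ is the part of $C^V$ in ranks greater than $r(V)$.

We claim that $\pi$ induces zero on homology. Direct sum with $\operatorname{id}_V$ gives a natural chain map $C(W)\rightarrow C^V(V\oplus W)$. Together with $s_V$ it induces
\begin{equation}\label{section}
H_*(\R_w;C\otimes s_V^*\Lambda)\longrightarrow H_*(\R_n;C^V\otimes\Lambda).
\end{equation}
Filter both sides by the degree $k$ in the complexes; these filtrations are finite. By \eqref{shapiro}, the map on the $k$th graded piece is induced by $F_1\colon\R[A^k]_w\rightarrow\R[V\oplus A^k]_n$. So \eqref{section} is an isomorphism, by Lemma \ref{quotient}(2). On the other hand, every $x\in\R_w$ has $h(x)\neq 0$, so $S_V(V\oplus h(x))=0$. The composite of \eqref{section} with $\pi_*$ is therefore zero, and the claim follows.

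The long exact sequence now gives injections
\[
H_i(\R_n;S_V\otimes\Lambda)\hookrightarrow H_{i-1}(\R_n;D\otimes\Lambda).
\]
Let $V'$ have rank $r(V)+j$, with $1\leq j\leq w$. The homology of $D(V')$ vanishes below degree $u(j)$ by Lemma \ref{acyclic}. The homology with coefficients in $S_{V'}\otimes\Lambda$ vanishes below degree $\ell(w-j)$ by induction. By Lemma \ref{devissage} and \eqref{ineq}, the right-hand group vanishes for $i-1<\ell(w)-1$.
\end{proof}

\begin{corollary}\label{Cvanishes}
For $n>0$ and every local system $\Lambda$ on $\R_n$, we have $H_i(\R_n;C\otimes\Lambda)=0$ for $i\leq c_\delta(n-1)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{devissage}. For a module of rank $j\geq 1$ we may take $a=u(j)$ by Lemma \ref{acyclic}, and $b=\ell(n-j)$ by Proposition \ref{key}. Conclude by \eqref{ineq}.
\end{proof}

\subsection{Homological stability}

Let $C_{\leq 1}=(C_1\rightarrow C_0)$ be the bottom two terms of $C$. By \eqref{shapiro} and Lemma \ref{quotient}(1), the groups $H_*(\R_n;C_{\leq 1}\otimes\Lambda)$ are the relative homology groups of $\sigma\colon\R_{n-1}\rightarrow\R_n$ with coefficients in $\Lambda$. To pass from $C$ to $C_{\leq 1}$ we use a cycle from the work of Nesterenko and Suslin \cite{NS}.

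\begin{proposition}\label{split}
The map $H_*(\R_n;C_{\leq 1}\otimes\Lambda)\rightarrow H_*(\R_n;C\otimes\Lambda)$ is injective.
\end{proposition}
\begin{proof}
For $n\leq 1$ it is an isomorphism, so let $n\geq 2$. Let $e_1,e_2$ be the basis of $A^2$. The element
\[
z=(e_1,e_2)+(e_2,e_1+e_2)-(e_1,e_1+e_2)\in C_2(A^2)
\]
is a cycle. Concatenation with $z$ is therefore a natural chain map $C(W)\rightarrow C(A^2\oplus W)$ of degree two. With $s=s_{A^2}$ we obtain
\[
H_{*-2}(\R_{n-2};C\otimes s^*\Lambda)\rightarrow H_*(\R_n;C\otimes\Lambda)\rightarrow H_*(\R_n;(C/C_{\leq 1})\otimes\Lambda).
\]
It suffices to show that this composite is an isomorphism, for then the second map is surjective.

Filter by degree as before. Let $g_1=1,g_2,g_3\in GL(A^2)$ carry $(e_1,e_2)$ to the three bases occurring in $z$, in order. On the $k$th graded piece the composite is $\phi_1+\phi_2-\phi_3$, where
\[
\phi_j\colon H_*(\R[A^k]_{n-2};s^*\Lambda)\rightarrow H_*(\R[A^{k+2}]_n;\Lambda)
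\]
is induced by $F_{g_j}$. Each $\phi_j$ is an isomorphism by Lemma \ref{quotient}(2). So it is enough to show that $\phi_1=\phi_3$.

Let $\gamma_x$ be the automorphism of $sx$ given by $g_3\oplus 1$ on the first entry and the identity on the others. These automorphisms form a natural isomorphism $F_{g_1}\rightarrow F_{g_3}$. Now $g_3\oplus 1$ preserves the flag $e_1A\subset A^2\oplus h(x)$ and acts trivially on its graded pieces. This flag therefore defines a morphism $f$ with target $sx$ such that $\gamma_xf=f$. Since $\Lambda(f)$ is invertible, $\Lambda(\gamma_x)$ is the identity. Hence $\phi_1=\phi_3$.
\end{proof}

Combining this with Corollary \ref{Cvanishes} gives the goal of this section.

\begin{theorem}\label{homological}
For every local system $\Lambda$ on $\R_{n+1}$, the relative homology of $\sigma\colon\R_n\rightarrow\R_{n+1}$ with coefficients in $\Lambda$ vanishes in degrees at most $c_\delta(n)$. \qed
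\end{theorem}

\section{Comparison with stable algebraic K-theory}

It remains to control fundamental groups and pass to the limit. Because $A$ has a rank function, every module is split noetherian, meaning that ascending chains of summands stabilise. So \cite[Theorem 5.9]{CJ} gives
\[
\pi_1|\RBS(M)|=GL(M)/E(M),
\]
where $E(M)$ is generated by the automorphisms which act trivially on the associated graded of some splittable flag. Such automorphisms vanish in $K_1(A)$.

The following is a form of Vaserstein's injective stability theorem \cite{V}. We include a proof, since we need it for projective modules and under our hypothesis on $A$.

\begin{proposition}\label{K1}
If $r(M)\geq\delta+2$, then $GL(M)/E(M)\rightarrow K_1(A)$ is injective.
\end{proposition}
\begin{proof}
For a module $N$, let $T(N)\subset E(N)$ be generated by the transvections $y\mapsto y+v\phi(y)$, where $v$ is unimodular and $\phi$ is a linear form with $\phi(v)=0$. These subgroups are invariant under isomorphisms, so modules and isomorphisms modulo $T$ form a groupoid. Put $Q=A\oplus M$. We first show that $GL(M)/T(M)\rightarrow GL(Q)/T(Q)$ is injective.

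The complex $X(Q,0)$ is simply connected. For an edge $\{v,w\}$, choose an isomorphism $\theta_{v,w}\colon Q/vA\rightarrow Q/wA$ which sends $w$ to $-v$ and induces the identity of $Q/(vA+wA)$. It is unique modulo $T$, and inverse to $\theta_{w,v}$ modulo $T$. For a triangle $\{t,v,w\}$, write $Q=tA\oplus vA\oplus wA\oplus N$ and choose the $\theta$'s to be the identity on $N$. Then $\theta_{w,t}\theta_{v,w}\theta_{t,v}$ sends $v\mapsto w$ and $w\mapsto -v$, and fixes $N$. It is a product of three transvections.

Composing along edge paths therefore defines $\theta_{v,w}$ modulo $T$ for all pairs of vertices, compatibly with composition and with the action of $GL(Q)$. For a vertex $v$ and $g\in GL(Q)$, let $\rho_v(g)$ be the composite
\[
Q/vA\xrightarrow{\ g\ }Q/gvA\xrightarrow{\ \theta_{gv,v}\ }Q/vA.
\]
These compatibilities say that $\rho_v\colon GL(Q)\rightarrow GL(Q/vA)/T(Q/vA)$ is a homomorphism, and that $\rho_w=\theta_{v,w}\rho_v\theta_{v,w}^{-1}$. A transvection along $v$ is killed by $\rho_v$, hence by every $\rho_w$. For $w=(1,0)\in A\oplus M$ we have $\rho_w(1\oplus g)=g$. This proves the asserted injectivity.

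Now let $g\in GL(M)$ vanish in $K_1(A)$. Then $1\oplus g$ is a product of elementary matrices on some free module $M'\oplus M$. Enlarging $M'$ to a free module, we get $1\oplus g\in T(A^k\oplus M)$ for some $k$. Applying the previous step $k$ times gives $g\in T(M)\subset E(M)$.
\end{proof}

\begin{lemma}\label{limit}
The map $\operatorname{hocolim}_k|\RBS(A^k\oplus M)|\rightarrow K(A)_{[M]}$ is an equivalence.
\end{lemma}
\begin{proof}
For free $M$ this is in \cite{J}, and the same argument applies in general. We have $K(A)\simeq\Omega B|\R|$ by \cite[Theorem 7.38]{CJ}, and the monoid $|\R|$ is homotopy commutative by \cite{J}. Every module is a summand of a free one. So the group completion theorem with local coefficients \cite[Theorem 1.1]{RW1} says that the map from the telescope of $\sigma$ on $|\R|$ to $K(A)$ is acyclic. By Proposition \ref{K1}, the components of the telescope have abelian fundamental groups, which have no nontrivial perfect subgroups. The acyclic map is thus an equivalence.
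\end{proof}

By Proposition \ref{defect}, the next result contains Theorem \ref{main}.

\begin{theorem}
Let $A$ have defect at most $\delta$, and let $r(M)=n$. Then $|\RBS(M)|\rightarrow|\RBS(A\oplus M)|$ and $|\RBS(M)|\rightarrow K(A)_{[M]}$ are $c_\delta(n)$-connected.
\end{theorem}
\begin{proof}
Put $c=c_\delta(n)$. All the spaces are connected, so we may assume $c\geq 1$. Let $Y$ be the universal cover of $|\RBS(A\oplus M)|$, and let $Y'$ be its pullback along $\sigma\colon|\R_n|\rightarrow|\R_{n+1}|$. Apply Theorem \ref{homological} to the local system which is the regular representation on the component of $A\oplus M$ and zero elsewhere. It shows that the relative homology of $Y'\rightarrow Y$ vanishes in degrees at most $c$.

In particular $Y'$ is connected. So it lies over the single component $|\RBS(M)|$, and $\sigma$ is surjective on $\pi_1$ there. This settles the first map when $c=1$. If $c\geq 2$, then $n\geq\delta+2$, so $\sigma$ is injective on $\pi_1$ by Proposition \ref{K1}. Then $Y'$ is the universal cover of $|\RBS(M)|$, and the relative Hurewicz theorem shows that the first map is $c$-connected.

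Since $c_\delta$ is nondecreasing, the claim for the second map follows from Lemma \ref{limit}.
\end{proof}

\section{The limits of stability}

\subsection{Sharpness}

The obstruction to a better range is a Stiefel--Whitney class.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $A$ be the $\delta$-fold tensor power over $\mathbb R$ of $\mathbb R[x,y]/(x^2+y^2-1)$. It is a noetherian domain of dimension $\delta$, and its real points form a torus $\mathbb T=(S^1)^\delta$. Let $L_j$ be the invertible module given by the ideal $(1-x,y)$ in the $j$th factor. On $\mathbb T$ it gives the M\"obius bundle of the $j$th circle, with first Stiefel--Whitney class $\xi_j$. Put
\[
M=L_1\oplus\dots\oplus L_\delta\oplus A^{n-\delta},\qquad m=n-\delta+1.
\]

Each module $N$ defines a real vector bundle on $\mathbb T\times BGL(N)$. Let $\omega_N\in H^m(GL(N);\F_2)$ be the slant product of its class $w_{n+1}$ with $[\mathbb T]$. These classes are compatible with stabilisation, and $\omega_M=0$ since $M$ has rank $n$.

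Let $\{\pm1\}^m\subset GL(A\oplus M)$ act diagonally on the summand $A^m$. Over this subgroup $w_{n+1}=\xi_1\cdots\xi_\delta\, t_1\cdots t_m$, where the $t_i$ are the standard generators of its cohomology. So $\omega_{A\oplus M}$ restricts to $t_1\cdots t_m\neq 0$. It follows that
\[
H_m(GL(M);\F_2)\rightarrow\varinjlim_k H_m(GL(A^k\oplus M);\F_2)
\]
is not surjective.

As an $\mathbb R$-algebra, $A$ has many units. Thus $BGL(N)\rightarrow|\RBS(N)|$ is an integral homology isomorphism for all $N$, by \cite[Theorem 5.15]{CJ}. By Lemma \ref{limit}, the map $|\RBS(M)|\rightarrow K(A)_{[M]}$ is not surjective on $H_m(-;\F_2)$, so it is not $m$-connected.
\end{proof}

\subsection{A counterexample of stable rank one}

Over a noncommutative semilocal ring, a free module of large rank can be the sum of two indecomposable modules. The resulting flag has no refinement, and this produces homology which nothing can cancel.

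\begin{lemma}\label{isolated}
Let $M=M_1\oplus M_2$ be split noetherian, with $M_1$ and $M_2$ nonzero and indecomposable. Put $L=GL(M_1)\times GL(M_2)$ and $U=\operatorname{Hom}(M_2,M_1)$. If $H_1(L;U)\neq 0$, then $H_3(|\RBS(M)|,BGL(M);\Z)\neq 0$.
\end{lemma}
\begin{proof}
Let $G=GL(M)$, let $\mathcal P$ be the poset of splittable flags in $M$, and let $G\backslash\backslash\mathcal P$ be the action category. Write $\partial$ for the full subcategory on the nonempty flags. By \cite[Corollary 5.8]{CJ}, $|\RBS(M)|$ is the homotopy pushout of
\[
BG\simeq|G\backslash\backslash\mathcal P|\longleftarrow|\partial(G\backslash\backslash\mathcal P)|\longrightarrow|\partial\RBS(M)|.
\]
The flag $M_1\subset M$ is comparable with no other nonempty flag. Its orbit therefore spans a connected component of each of the two categories on the right. On these components the right-hand map is $BP\rightarrow BL$, where $P=U\rtimes L$. So the relative homology of $BP\rightarrow BL$ is a direct summand of $H_*(|\RBS(M)|,BG)$.

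Since $P\rightarrow L$ is split, no differential leaves the bottom row of its Hochschild--Serre spectral sequence. Hence $E^\infty_{1,1}=H_1(L;U)\neq 0$, and $H_2(P)\rightarrow H_2(L)$ has a nonzero kernel. The third relative homology group is thus nonzero.
\end{proof}

That semilocal rings can have such projective modules is known from work of Facchini and Herbera \cite{FH}. We need control of the residue fields, so we give an explicit construction.

Fix $n\geq 2$. Let $O$ be the ring of rational functions in $\F_2(t)$ which are regular at $0$ and $1$; it is a semilocal principal ideal domain. Let $B\subset\Mat_{3n}(O)$ be the $O$-algebra of matrices $b$ whose values at $0$ and $1$ have the form
\[
b(0)=\operatorname{diag}(x_1 1_{2n},\,x_2 1_n),\qquad b(1)=\operatorname{diag}(x_3 1_{2n-1},\,x_4 1_{n+1}).
\]
This defines ring homomorphisms $x_j\colon B\rightarrow\F_2$, which we apply entrywise to matrices over $B$. The \emph{type} of an idempotent $e\in\Mat_n(B)$ is the vector $(a_1,\dots,a_4)$ of ranks of the $x_j(e)$.

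\begin{lemma}\label{order}
There is an idempotent $e\in\Mat_n(B)$ of type $(1,n-1,0,n)$. The modules $eB^n$ and $(1-e)B^n$ are indecomposable.
\end{lemma}
\begin{proof}
Choose idempotents in $\Mat_n(\F_2)$ of the four given ranks. They prescribe idempotent values $e(0),e(1)\in\Mat_{3n^2}(\F_2)$, both of rank $n(n+1)$. So $e(1)=ge(0)g^{-1}$ for some invertible $g$, and $g$ is a product of elementary matrices $1+E_{ab}$. Replace each factor by $1+tE_{ab}$ to obtain an invertible matrix $g(t)$ with $g(0)=1$ and $g(1)=g$. Then $e=g(t)e(0)g(t)^{-1}$ is as required.

For any idempotent in $\Mat_n(B)$, computing its rank over $O$ at $0$ and at $1$ gives
\[
2na_1+na_2=(2n-1)a_3+(n+1)a_4,
\]
and the idempotent vanishes if its type does. If $e$ is a sum of two orthogonal idempotents, one of them has $a_1=a_3=0$. Then $na_2=(n+1)a_4$ with $a_2\leq n-1$, so its type is zero. Similarly, $1-e$ has type $(n-1,1,n,0)$, so in any decomposition one term has $a_2=a_4=0$. Then $2na_1=(2n-1)a_3$ with $a_1\leq n-1$, so its type is zero.
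\end{proof}

Let $I=\F_2$ be the $B$-bimodule with left action through $x_1$ and right action through $x_2$. Let
\[
A_n=B\oplus I,\qquad I^2=0,
\]
be the trivial square-zero extension. The maps $x_1$ and $x_2$ agree on $O$, so $A_n$ is a finite $O$-algebra. In particular it is noetherian and semilocal, and so has stable rank one. Put $f=1-e$. The modules $M_1=eA_n^n$ and $M_2=fA_n^n$ are indecomposable, since they are so modulo the nilpotent ideal $I$.

\begin{lemma}\label{nonzero}
For these modules, $H_1(L;U)\neq 0$.
\end{lemma}
\begin{proof}
Let $L_B$ and $U_B=e\Mat_n(B)f$ be the analogues of $L$ and $U$ over $B$. Put
\[
I_{ee}=e\Mat_n(I)e,\qquad I_{ef}=e\Mat_n(I)f,\qquad I_{ff}=f\Mat_n(I)f.
\]
Then $L=(I_{ee}\oplus I_{ff})\rtimes L_B$, and there is an exact sequence of $L$-modules
\[
0\rightarrow I_{ef}\rightarrow U\rightarrow U_B\rightarrow 0,
\]
in which $L$ acts on $U_B$ through $L_B$. We have $I_{ef}=x_1(e)\Mat_n(\F_2)x_2(f)$, and both $x_1(e)$ and $x_2(f)$ have rank one. So $I_{ef}\cong\F_2$, necessarily with trivial action.

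Matrix multiplication gives $L_B$-equivariant maps
\[
I_{ee}\otimes U_B\rightarrow I_{ef},\qquad U_B\otimes I_{ff}\rightarrow I_{ef}.
\]
The first is the multiplication of $x_1(e)\Mat_n(\F_2)x_2(e)$ with $x_2(e)\Mat_n(\F_2)x_2(f)$, which is nonzero since $x_2(e)\neq 0$. Likewise the second is nonzero since $x_1(f)\neq 0$. Hence the group
\[
H_0\big(L_B;(I_{ee}\oplus I_{ff})\otimes U_B\big)
\]
has at least four elements. It injects into $H_1(L;U_B)$, by the five-term exact sequence of the split extension $L\rightarrow L_B$. In the exact sequence
\[
H_1(L;U)\rightarrow H_1(L;U_B)\rightarrow H_0(L;I_{ef})=\F_2,
\]
the second map therefore has a nonzero kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $n\geq 8$, and consider first the ring $A_n$. Since it has stable rank one, van der Kallen's theorem \cite[Theorem 4.11]{K} shows that $H_i(GL_n(A_n))\rightarrow H_i(GL(A_n))$ is an isomorphism when $2i+2\leq n$. So the composite
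\[
H_i(BGL_n(A_n))\rightarrow H_i(|\RBS(A_n^n)|)\rightarrow H_i(K(A_n)_{[A_n^n]})
\]
is an isomorphism for $i\leq 3$. The first map is thus injective for $i=2$. By Lemmas \ref{isolated} and \ref{nonzero}, it is then not surjective for $i=3$. Hence the second map is not injective for $i=3$.

Now let $A=\prod_{n\geq 8}A_n$, which again has stable rank one. Fix $n$ and write $A=A_n\times A'$. Viewing $A_n$-modules as $A$-modules, and appending the module $(A')^n$ to each list, gives a functor $\RBS(A_n^n)\rightarrow\RBS(A^n)$. It has a left inverse, which takes $A_n$-components and deletes zero entries. It lies over the map $K(A_n)\rightarrow K(A)$ followed by translation by $[(A')^n]$. It therefore sends a nonzero class in the kernel of $H_3(|\RBS(A_n^n)|)\rightarrow H_3(K(A_n))$ to a nonzero class in the corresponding kernel for $A$.
\end{proof}

\end{document}
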